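\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\tF}{\widetilde F}
\newcommand{\tJ}{\widetilde{\mathcal J}}
\newcommand{\hs}{\widehat s}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

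\title[A finiteness criterion for DR hierarchies]{A finiteness criterion for the DR hierarchies of F-cohomological field theories without unit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The double ramification hierarchy of an F-cohomological field theory is of finite type if its equations are polynomial in the dispersive parameter. Buryak and Gubarevich obtained such hierarchies by acting on a semisimple F-topological field theory with an $R$-matrix $\Id+R_1z$, where $R_1$ is strictly upper triangular and $R_1^2=0$. In this paper, for an invertible semisimple F-topological field theory of any rank, we find all the $R$-matrices that give a hierarchy of finite type. They have the form $(\Id-Az)^{-1}$, where $A$ is a nilpotent matrix subject to explicit algebraic conditions. Every strictly upper triangular matrix satisfies these conditions, and there are also nontriangular solutions. In the triangular case, we obtain the optimal bound for the order of the equations.
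\end{abstract}

\maketitle

\section{Introduction}

Since the work of Witten~\cite{Wit91} and Kontsevich~\cite{Kon92}, intersection theory on the moduli spaces~$\oM_{g,n}$ of stable curves has been a source of integrable hierarchies. A general construction was given by Dubrovin and Zhang~\cite{DZ01}. Another one, the \emph{double ramification (DR) hierarchy}, is due to Buryak~\cite{Bur15}, and the two are now known to be Miura equivalent~\cite{BLS24,BSS24}. The DR hierarchy can be defined for any \emph{F-cohomological field theory} (F-CohFT)~\cite{BR21,ABLR21}, even in the absence of a unit~\cite{BG23}.

\medskip

The equations of a DR hierarchy are power series in a parameter $\eps$, with the coefficient of $\eps^{2g}$ coming from genus $g$. They are differential equations of finite order only if these series terminate, and then the hierarchy is said to be of \emph{finite type}. Buryak and Gubarevich~\cite{BG23} raised the problem of determining when this happens. They considered the semisimple F-topological field theory $c^{\triv,G}$, depending on a vector $G\in\mbC^N$, and proved that the hierarchy of $(\Id+R_1z)c^{\triv,G}$ is of finite type if $R_1$ is strictly upper triangular and $R_1^2=0$. For $N=2$, Buryak and Troshkin~\cite{BT23} then reduced this hierarchy to KdV flows by a Miura and a reciprocal transformation. As far as we know, no further $R$-matrices with the finiteness property, and no necessary conditions for it, have been found.

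\medskip

In this paper, we solve the problem for the whole orbit of $c^{\triv,G}$ under the group of $R$-matrices, provided that all $G^i$ are nonzero, i.e., that the theory is invertible in the sense of~\cite{BRR26}. We prove (Theorem~\ref{theorem:main}) that the hierarchy of $R(z)c^{\triv,G}$ is of finite type if and only if $R(z)=(\Id-Az)^{-1}$, where $A$ is block triangular and its diagonal blocks satisfy three explicit conditions. These conditions are sufficient for every $G$. They hold for all strictly upper triangular matrices, with no restriction on $A^2$, and also for some matrices without zero entries. For strictly upper triangular $A$, we show (Theorem~\ref{theorem:bound}) that the flows of level $d$ involve only genera $g\le(d+2)2^{N-2}$, and that this is optimal. The bound obtained in~\cite{BG23} for the smaller family is $(d+3)2^{N-1}$.

\medskip

\begin{remark}
The assumption $G^i\ne0$ cannot be omitted from the necessity statement: for $G=0$ every $R$-matrix gives a dispersionless hierarchy. We do not classify the cases where only some of the $G^i$ vanish. Nor do we consider the translations, which together with the $R$-matrices produce all invertible F-CohFTs on the moduli of compact type~\cite[Theorem~A]{BRR26}.
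\end{remark}

\medskip

We describe the $R$-matrix action in the manner of Givental's cone formalism~\cite{Giv04}, which was adapted to flat F-manifolds in~\cite{ABLR23}, and we use the dimension count from~\cite{BG23}. Sufficiency is reduced to Wang's theorem~\cite{Wan80} on quadratic maps with constant Jacobian. For necessity, we compute the linearization of the hierarchy at constant solutions, by means of a splitting formula from~\cite{BSSZ15}, and study its eigenvalues as algebraic functions of the wave number.

\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item Repeated Greek indices are summed over, and repeated Latin indices are not.

\smallskip

\item We put $V=\mbC^N$, with the standard basis $e_1,\ldots,e_N$, and $\one=\sum e_i$. The coordinate projector onto $\mbC e_i$ is $\pi_i$. Products and quotients of vectors are componentwise.

\smallskip

\item The part of a series in $z$ consisting of nonnegative powers is denoted by $[\,\cdot\,]_+$.
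\end{itemize}

\medskip

\section{DR hierarchies and the action of $R$-matrices}

\subsection{DR hierarchy}

An \emph{F-CohFT without unit} is a family of $S_n$-equivariant linear maps $c_{g,n+1}\colon V^*\otimes V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n+1})$, $2g-1+n>0$, with the following property. The pullback of $c_{g,n+1}$ to a separating boundary divisor is the product of the classes of the two components, where the covector slot of the component not containing the first point is contracted with the vector slot at the node of the other one. For $G\in\mbC^N$, the theory $c^{\triv,G}$ takes the value $(G^i)^g$ on $e^i\otimes e_i^{\otimes n}$ and vanishes on the other basis tensors.

\medskip

Let $\DR_g(a_1,\ldots,a_n)$ be the double ramification cycle and $\lambda_g$ the top Hodge class. We use the following standard facts (see~\cite{Bur15,BG23} and the references there). The class $\lambda_g\DR_g(a_1,\ldots,a_n)$ is a homogeneous polynomial of degree $2g$ in the multiplicities $a_i$. It is compatible with forgetting a point of multiplicity zero, so the string and dilaton equations hold for such points. On the stratum of a stable tree, it is the product of the analogous classes of the vertices, the multiplicities at each vertex summing to zero. Moreover, if $a_l=0$ and $j\ne l$, then~\cite[Theorem~5]{BSSZ15}, multiplied by $\lambda_g$, gives
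\begin{gather}\label{eq:TRR}
a_j\psi_j\lambda_g\DR_g(a_1,\ldots,a_n)=\sum_{\substack{I\sqcup J=\{1,\ldots,n\},\ j\in I,\ l\in J\\g_1+g_2=g}}a_I\,\lambda_{g_1}\DR_{g_1}(a|_I,-a_I)\boxtimes\lambda_{g_2}\DR_{g_2}(a|_J,a_I).
\end{gather}
Here $a_I=\sum_{i\in I}a_i$, the symbol $\boxtimes$ denotes gluing at the last points, and unstable terms are omitted.

\medskip

Let $q(z)=\sum_{d\ge0}q^\alpha_de_\alpha z^d$, where the $q^\alpha_d$ are formal functions of $x$. To an F-CohFT without unit we attach the $V$-valued series $F_m[q]$, $m\ge0$, with components
\begin{gather*}
F^\alpha_m=\sum_{g,n,d_*,k_*}\frac{\eps^{2g}}{n!}\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\Big(\int_{\DR_g(-\sum a_j,a_1,\ldots,a_n)}\hspace{-1.9cm}\lambda_g\psi_1^m\prod_{j}\psi_{j+1}^{d_j}\,c_{g,n+1}(e^\alpha\otimes\otimes_je_{\alpha_j})\Big)\prod_{j=1}^n\d_x^{k_j}q^{\alpha_j}_{d_j}.
\end{gather*}
Let $\cA=\mbC[[u^*]][u^*_x,u^*_{xx},\ldots]$. The \emph{DR hierarchy} is the system
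\begin{gather*}
\frac{\d u}{\d t^\beta_d}=\d_xP_{\beta,d},\qquad P_{\beta,d}:=\left.\frac{\d F_0}{\d q^\beta_d}\right|_{q(z)=u}\in V\otimes\cA[[\eps]],\qquad 1\le\beta\le N,\quad d\ge0,
\end{gather*}
where the derivative is taken with respect to the undifferentiated variable. It is of \emph{finite type} if all the $P^\alpha_{\beta,d}$ belong to $\cA[\eps]$. For $c^{\triv,G}$ of rank $1$, this is the KdV hierarchy~\cite[Section~4.3.1]{Bur15} with $\eps^2$ replaced by $G\eps^2$. The linear part of its flux $P_{1,d}$ is $\gamma_d\eps^{2d}\d_x^{2d}u$, where
$$
\gamma_d:=\frac{G^d}{4^d(2d+1)!!}.
$$
In rank $N$, we write $\gamma^i_d$ for this number with $G=G^i$.

\medskip

\subsection{$R$-matrices}

An \emph{$R$-matrix} is a series $R(z)\in\Id+z\End(V)[[z]]$. We put $Q(z)=\sum Q_jz^j:=R^{-1}(z)$. The theory $R(z)c$ is a sum over stable trees rooted at the first leg~\cite[Section~4.1]{ABLR23}. The vertices carry $c$, the output at the first leg is multiplied by $R(-\psi_1)$, the inputs at the other legs are multiplied by $Q(\psi)$, and an edge carries
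$$
\frac{\Id-Q(\psi')R(-\psi'')}{\psi'+\psi''}=\frac{Q(-\psi'')-Q(\psi')}{\psi'+\psi''}R(-\psi''),
$$
where $\psi'$ belongs to the half-edge closer to the root. Trees with automorphisms have subtrees without legs, and do not contribute to the integrals above.

\medskip

From now on, $F_m$ denotes the series of $c^{\triv,G}$, while $\tF_m$ and $P_{\beta,d}$ refer to $R(z)c^{\triv,G}$. Put
$$
\cJ[s]:=s(z)+\sum_{m\ge0}F_m[s](-z)^{-m-1},\qquad\tJ[q]:=q(z)+\sum_{m\ge0}\tF_m[q](-z)^{-m-1}.
$$

\begin{lemma}\label{lemma:cone}
We have $\tJ[q]=R(z)\cJ[s]$, where $s=[Q(z)\tJ[q]]_+$.
\end{lemma}
\begin{proof}
Each input of the root of a tree is either a leg, carrying $Q(\psi)q(\psi)$, or an edge leading to a subtree. The last factor $R(-\psi'')$ on the edge is the output factor of this subtree. The multiplicity of the edge is the sum of the multiplicities of the legs of the subtree, which corresponds to the action of $\d_x$ on a product. Hence the subtrees sum to the series $\tF_m$, and the total input is $s(\psi)$, where
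$$
s(z)=Q(z)q(z)+\sum_m\Coef_{w^m}\left(\frac{Q(-w)-Q(z)}{z+w}\right)\tF_m=[Q\tJ]_+.
$$
Taking into account the factor $R(-\psi_1)$, we see that $\tJ[q]-R\cJ[s]$ contains no negative powers of~$z$. Its product with $Q$ contains only negative powers, so it vanishes.
\end{proof}

\medskip

\section{DR hierarchies of finite type}

\subsection{The criterion}

Let $A$ be an $N\times N$ matrix. We write $i\sim j$ if the $i$-th and the $j$-th rows of $A$ coincide, and call the equivalence classes simply \emph{classes}. For $S\subset\{1,\ldots,N\}$, let $A_S=(A^i_j)_{i,j\in S}$, and use the subscript $S$ also for the restriction of a vector. Consider the rational function
$$
J_S(u,\eta):=\det\left(\Id-A_S\,\diag\left(\frac{u+A\eta}{\one+Au}\right)_S\right),\qquad u,\eta\in\mbC^N.
$$
We say that $A$ is \emph{$G$-admissible} if $\{1,\ldots,N\}$ can be split into blocks $S_1,\ldots,S_r$ in such a way that $A^i_j=0$ for $i\in S_a$, $j\in S_b$, $a>b$, and each block $S$ satisfies the following conditions:
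\begin{itemize}
\item[(a)] $A_S^2=0$;

\smallskip

\item[(b)] $\sum_{j\in S,\,j\sim l}A^i_jG^j=0$ for all $i,l\in S$;

\smallskip

\item[(c)] $J_S(u,\eta)$ does not depend on $\eta$.
\end{itemize}
Such a matrix is nilpotent.

\medskip

\begin{theorem}\label{theorem:main}
Let $N\ge1$, $G\in\mbC^N$, and let $R(z)$ be an arbitrary $R$-matrix.
\begin{enumerate}
\item[1.] If $R(z)=(\Id-Az)^{-1}$ with a $G$-admissible matrix $A$, then the DR hierarchy of $R(z)c^{\triv,G}$ is of finite type.

\smallskip

\item[2.] Conversely, suppose that all $G^i$ are nonzero and the hierarchy is of finite type. Then $R(z)=(\Id-Az)^{-1}$ with a $G$-admissible matrix $A$. As the blocks one can take the strongly connected components of the graph with the arrows $i\to j$ for $A^i_j\ne0$.
\end{enumerate}
\end{theorem}

\medskip

\begin{example}\label{example:triangular}
A strictly upper triangular matrix is $G$-admissible for every $G$, with blocks of size one. If also $A^2=0$, then $R(z)=\Id+Az$, and we recover~\cite[Theorem~3.1]{BG23}. By Part~2, for an $R$-matrix of the form $\Id+R_1z$ and nonzero $G^i$, the condition $R_1^2=0$ is necessary.
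\end{example}

\begin{example}
Suppose that $\sum_{j\in S,\,j\sim l}A^i_j=0$ for all $i,l\in S$. Then $A_S$ kills the space of vectors that are constant on classes. This space contains the image of $A_S$ and is preserved by $\diag(A\eta/(\one+Au))_S$, so {\rm(a)} and {\rm(c)} hold. In particular, for $G^1=\ldots=G^N\ne0$ the criterion reduces to {\rm(b)}.

For nonzero $G^i$ and $N=1$, only $A=0$ is admissible. For $N=2$, the admissible matrices are the strictly triangular ones and, if $G^1=G^2$, the multiples of $\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$. For $N=3$ and any $G$, the matrix with all rows equal to $(G^2-G^3,G^3-G^1,G^1-G^2)$ is admissible.

In general, {\rm(c)} is not redundant: for $G=(1,2,1,2)$, the matrix $(1,1,-1,-1)^t\,(2,-1,2,-1)$ satisfies {\rm(a)} and {\rm(b)}, but not {\rm(c)}.
\end{example}

\medskip

\subsection{Sufficiency}

For $Q(z)=\Id-Az$ and $f:=\tF_0[q]$, Lemma~\ref{lemma:cone} says that
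\begin{gather}\label{eq:fixed point}
s(z)=(\Id-Az)q(z)+Af,\qquad f=\sum_{j\ge0}(-A)^jF_j[s].
\end{gather}
At $q=u$, we get $s=s_0+(\one-h)z$, where $s_0=u+Af$ and $h:=\one+Au$.

\medskip

The component $F^i_j$ depends only on $s^i$. The cycle $\lambda_g\DR_g$ in $\oM_{g,n+1}$ has dimension $g+n-2$. So, for $s=s_0+s_1z$, a term with $\eps^{2g}$ of degree $n$ in $s_0^i$ and its derivatives satisfies
\begin{gather}\label{eq:dimension}
g+n=j+2\quad\text{in }F^i_j,\qquad g+n=j+e+1\quad\text{in }\frac{\d F^i_j}{\d(\d_x^ms^i_e)}.
\end{gather}
Since $h$ does not contain $\eps$, all these expressions belong to $\cA[\eps]$ as soon as $s^i_0$ does. In particular,
\begin{gather}\label{eq:F0}
F^i_0=\frac{(s_0^i)^2}{2h^i}+\eps^2G^iD(h^i)s^i_0+\eps^4(G^i)^2U(h^i),
\end{gather}
where $D(h)$ is a linear differential operator and $U(h)$ is a differential polynomial, both independent of $i$.

\medskip

Suppose that $A$ is block triangular, with all blocks satisfying (a) and (b), and fix a block $S$. The space $V_S:=\{(A\eta)_S\,|\,\eta\in V\}$ consists of vectors constant on classes, and the same is true for $h_S$. Therefore, (b) gives
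\begin{gather}\label{eq:cancellation}
A_S\,\diag\left(G^iD(h^i)\right)_{i\in S}X=0\quad\text{for any $V_S$-valued function $X$}.
\end{gather}
Let $X:=(Af)_S=\sum_j(-1)^j(A^{j+1}F_j)_S$. By (a), the components $F^l_j$ with $l\in S$ occur here only for $j=0$. Using~\eqref{eq:F0} and~\eqref{eq:cancellation}, we obtain an equation containing no derivatives of $X$:
\begin{gather}\label{eq:quadratic}
X-A_S\frac{(u_S+X)^2}{2h_S}=Y,
\end{gather}
where
$$
Y:=\sum_{j\ge0}\ \sum_{l\text{ in later blocks}}(-1)^jF^l_j\,(A^{j+1}e_l)_S+A_S\Big(\eps^2G^iD(h^i)u^i+\eps^4(G^i)^2U(h^i)\Big)_{i\in S}.
$$

\begin{proof}[Proof of Part 1 of Theorem~\ref{theorem:main}]
Let a dot denote $\frac{\d}{\d q^\beta_d}$ at $q=u$, so that $\dot f=P_{\beta,d}$ and $\dot s=z^d(\Id-Az)e_\beta+A\dot f$. We prove that $X$ and $\dot X$ have components in $\cA[\eps]$, by induction starting from the last block. By~\eqref{eq:fixed point} and~\eqref{eq:dimension}, this implies the statement.

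\medskip

By the induction hypothesis, $Y\in V_S\otimes\cA[\eps]$. The left-hand side of~\eqref{eq:quadratic} is a polynomial map $V_S\to V_S$ of degree at most $2$, with coefficients in $\mbC[[u]]$. Its Jacobian at $X=(A\eta)_S$ is $J_S(u,\eta)$. By (c), this is a unit of $\mbC[[u]]$ independent of $X$. Wang's theorem~\cite{Wan80} (see also~\cite{BCW82}) states that, over a field of characteristic zero, a polynomial map of degree at most $2$ with nonzero constant Jacobian has a polynomial inverse. We apply it over the fraction field of $\mbC[[u]]$. The formal solution $X\in V_S\otimes\mbC[[u,Y]]$ of~\eqref{eq:quadratic} is the Taylor expansion of this inverse at $Y=0$, so it is polynomial in $Y$. Thus, $X\in V_S\otimes\cA[\eps]$.

\medskip

Now differentiate the equation $X=\sum_j(-1)^j(A^{j+1}F_j)_S$. By~\eqref{eq:dimension} and the induction hypothesis, all the terms not containing $\dot X$ are polynomial in $\eps$. By~\eqref{eq:F0} and~\eqref{eq:cancellation}, the remaining terms add up to $\cN\dot X$, where
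\begin{gather}\label{eq:N}
\cN:=\Id-A_S\,\diag(s_0/h)_S,\qquad\det\cN=J_S(u,f).
\end{gather}
The matrix $\cN$ has entries in $\cA[\eps]$, and its determinant is a unit of $\mbC[[u]]$. Hence $\dot X$ has components in $\cA[\eps]$.
\end{proof}

\medskip

\section{Linearization at constant solutions}

The power of $\eps$ in each term equals the number of $x$-derivatives, so in this section we set $\eps=1$.

\subsection{The trivial theory}

Let $N=1$, and let $s(z)=\sum s_dz^d$ be independent of $x$. The perturbation of $s_n$ by $e^{kx}$ changes $F_m$, in the first order, by $W_{m,n}e^{kx}$, where
$$
W_{m,n}(k;s):=\sum_{g,r}\frac{G^g}{r!}\int_{\DR_g(-k,k,0,\ldots,0)}\lambda_g\psi_1^m\psi_2^n\prod_{j=3}^{r+2}s(\psi_j).
$$
These series are even in $k$ and symmetric in $m,n$. Put $\phi:=W_{0,0}$, $\omega_d:=\frac{\d\phi}{\d s_d}$, and $v:=\phi|_{k=0}$. Note that $\omega_d|_{s=0}=\gamma_dk^{2d}$, and that $v=s_0(1+O(s))$ for dimensional reasons.

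\medskip

\begin{lemma}\label{lemma:trivial}
\begin{enumerate}
\item[1.] We have $W_{m,n}=\frac{\phi^{m+n+1}}{m!\,n!\,(m+n+1)}$.

\smallskip

\item[2.] For $s_0=0$ and $d,e\ge0$, we have $\frac{\d\omega_d}{\d s_{e+1}}=\omega_e\,\d_k(k\omega_d)$.

\smallskip

\item[3.] Let $\hs:=z+[e^{v/z}(s-z)]_+$, and define a power series $\kappa$ in $k$ by
\begin{gather}\label{eq:kappa}
k=\kappa-\sum_{d\ge0}\hs_{d+1}\gamma_d\kappa^{2d+1}.
\end{gather}
Then a constant variation $\delta s$ produces $k\,\delta\phi=\sum_{d\ge0}\gamma_d\kappa^{2d+1}\Coef_{z^d}(e^{v/z}\delta s)$.

\smallskip

\item[4.] If $s=s_0+(1-h)z$, then $v=\frac{s_0}{h}$, $\kappa=\frac kh$, and $\phi=v+\frac{Gk^2}{24h^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Apply~\eqref{eq:TRR} with $j=1$ and with $l$ an additional point carrying $\psi^e$. This gives $\frac{\d W_{m+1,n}}{\d s_e}=W_{m,0}\frac{\d W_{0,n}}{\d s_e}$. We use induction, first for $n=0$ and then in general. The relation shows that the difference of the two sides of the required formula is independent of $s$. At $s=0$, the dilaton equation says that $\frac{\d}{\d s_1}$ acts on the $W_{m,n}$, and hence on polynomials in them, as $k\d_k$. So the difference is also independent of $k$, and it vanishes at $k=s=0$.

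\medskip

2. Let $C_e(k,b)$ be the analogous series of integrals over $\DR_g(-k-b,k,b,0,\ldots,0)$, with $\psi_3^e$ and no psi-classes at the first two points. Then $C_e(k,0)=\omega_e$. Apply~\eqref{eq:TRR} with $j=3$ and with $l$ an additional point carrying $\psi^d$. The cases $I\cap\{1,2\}=\emptyset,\{2\},\{1\}$ give the three terms in
$$
b\frac{\d C_{e+1}}{\d s_d}=b\,W_{e,0}(b)\frac{\d C_0}{\d s_d}+(k+b)\,\omega_d(k+b)\,C_e-k\,\omega_d(k)\,C_e.
$$
Take the coefficient of $b$. It remains to note that $W_{e,0}(0)=0$ for $s_0=0$, and that $\frac{\d\omega_{e+1}}{\d s_d}=\frac{\d\omega_d}{\d s_{e+1}}$.

\medskip

3. First let $s_0=0$. By Part 2, the derivations $\frac{\d}{\d s_{e+1}}-k\omega_e\d_k$ annihilate all the series $k\omega_d$. So they annihilate $k\omega_d-\gamma_d(k\omega_0)^{2d+1}$. This difference vanishes at $s=0$, and hence identically. The string equation $\omega_0=1+\sum s_{d+1}\omega_d$ now shows that $k\omega_0$ solves~\eqref{eq:kappa}. Thus, $k\omega_d=\gamma_d\kappa^{2d+1}$.

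In general, integration of the string equation gives $\phi(k;s)=a+\phi\big(k;z+[e^{a/z}(s-z)]_+\big)$ for any $a$. Taking $a=v$ and $k=0$, we see that $\hs_0=0$. Now vary $s$, keeping $a$ fixed.

\medskip

4. The equation $\hs_0=0$ gives $v=s_0/h$ and $\hs=(1-h)z$, so $\kappa=k/h$. At $s=0$, we have $k\d_k\phi=\omega_1=Gk^2/12$. Finally, $\frac{\d}{\d s_1}\phi(k;s_1z)=\frac{Gk^2}{12(1-s_1)^3}$ by Part 3.
\end{proof}

\medskip

In rank $N$, we apply the lemma to each component and regard $\phi=\diag(\phi^1,\ldots,\phi^N)$ as a matrix. Part 1 means that a perturbation $\delta s(z)e^{kx}$ changes $\cJ$ by $\delta\cJ\,e^{kx}$, where
\begin{gather}\label{eq:tangent}
\delta\cJ=e^{-\phi/z}[e^{\phi/z}\delta s]_+.
\end{gather}
To check this, treat $\phi$ as an independent variable. The two sides agree at $\phi=0$, and both have the $\phi$-derivative $-z^{-1}e^{-\phi/z}\sum_n\phi^n\delta s_n/n!$.

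\medskip

\subsection{An arbitrary $R$-matrix}

Treat $\phi^1,\ldots,\phi^N$ as formal variables, and put $\d_i:=\frac{\d}{\d\phi^i}$. Order by order in $\phi$, there is a unique factorization
\begin{gather}\label{eq:Birkhoff}
R(z)e^{-\phi/z}\Psi(\phi,z)=\Phi(\phi,z),\qquad\Psi=\sum_{j\ge0}\Psi_j(\phi)z^j,\quad\Phi=\Id-L(\phi)z^{-1}+O(z^{-2}),
\end{gather}
with $\Psi(0,z)=Q(z)$. Put $\Pi_i:=\Psi_0^{-1}\pi_i\Psi_0$. The series $\Phi^{-1}\d_i\Phi=\Psi^{-1}\d_i\Psi-z^{-1}\Psi^{-1}\pi_i\Psi$ contains only negative powers of $z$, so it equals $-\Pi_i/z$. Therefore,
\begin{gather}\label{eq:dPsi}
\d_iL=\Pi_i,\qquad\d_i\Psi=z^{-1}(\pi_i\Psi-\Psi\Pi_i).
\end{gather}

\medskip

Now let $q$ be independent of $x$, and let $\phi=\phi(k;s)$, with $s$ given by Lemma~\ref{lemma:cone}. By~\eqref{eq:tangent} and~\eqref{eq:Birkhoff}, a perturbation $\delta q(z)e^{kx}$ produces
\begin{gather}\label{eq:variation}
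\delta\tJ=\Phi p,\qquad[e^{\phi/z}\delta s]_+=\Psi p,
\end{gather}
where $p(z)$ is the power series determined by $[\Phi p]_+=\delta q$. For $\delta q=\xi\in V$, we get $p=\xi$ and $\delta\tF_0=L(\phi)\xi$. Hence the symbol of the linearization of $P_{\beta,d}$ at a constant $u$ is
$$
M_{\beta,d}(k):=\left.\sum_{n\ge0}k^n\frac{\d P_{\beta,d}}{\d(\d_x^nu)}\right|_{u_x=u_{xx}=\ldots=0}=\left.\frac{\d L(\phi)}{\d q^\beta_d}\right|_{q=u}=\sum_i\frac{\d\phi^i}{\d q^\beta_d}\,\Pi_i(\phi).
$$
For a polynomial $p(z)$ with coefficients in $V\otimes\mbC[[u]]$, let $M_p$ be the linear combination of the matrices $M_{\beta,d}$ corresponding to the constant variation $\delta q=[\Phi(v,z)p]_+$. It is a finite combination with coefficients in $\mbC[[u]]$. By~\eqref{eq:variation} with $k=0$ and Part 3 of Lemma~\ref{lemma:trivial},
\begin{gather}\label{eq:eigenvalues}
M_p=\sum_i\omega^i_p\,\Pi_i(\phi),\qquad k\omega^i_p=\sum_{d\ge0}\gamma^i_d\,\kappa_i^{2d+1}\,\Coef_{z^d}\big(\Psi(v,z)p\big)^i.
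\end{gather}
If the hierarchy is of finite type, then all the matrices $M_p$ are polynomials in $y:=k^2$.

\medskip

\section{Necessity}

\begin{proof}[Proof of Part 2 of Theorem~\ref{theorem:main}]
Let $K$ be an algebraic closure of the fraction field of $\mbC[[u]]$. In Steps 1--5 we keep $\eps=1$.

\step{Step 1: $Q(z)$ is a polynomial} Fix $\beta$. At $u=0$, the eigenvalues of $M_{\beta,d}$ are
$$
\chi^i_d(y)=\sum_{j\ge0}(Q_j)^i_\beta\,\gamma^i_{d+j}\,y^{d+j}.
$$
Since $G^i\ne0$, it suffices to prove that each $\chi^i_0$ is a polynomial. We have
\begin{gather}\label{eq:recursion}
(2y\d_y+1)\chi^i_{d+1}=\frac{G^iy}{4}\chi^i_d.
\end{gather}
The series $\chi^1_d,\ldots,\chi^N_d$ are all the roots of a monic polynomial over $\mbC[y]$. So they converge, they continue to locally bounded algebraic functions, and the monodromy permutes them. In particular, no branch is ramified at $y=0$. If $m_d$ is the leading exponent of a branch of $\chi^i_d$ at infinity, then~\eqref{eq:recursion} gives $m_{d+1}\le\max(m_d+1,-\frac12)$. Thus, all the branches are $O(|y|^{d+C})$, with $C\ge0$ independent of $d$.

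\medskip

Suppose that $\chi^i_0$ is not a polynomial. Then one of its branches is ramified at a point $y_0\ne0$. Continue all the $\chi^i_d$ along the corresponding path, and let $\Delta_d$ be their variations under the local monodromy at $y_0$. These are Puiseux series vanishing at $y_0$. They satisfy~\eqref{eq:recursion}, and $\Delta_0\ne0$. Hence $\Delta_d\ne0$, and $\Delta_d$ vanishes at $y_0$ to an order greater than $d$.

\medskip

Consider the product of $\chi^l_d-\chi^m_d$ over all the ordered pairs with $\chi^l_d\ne\chi^m_d$. Let $\nu\le N^2$ be the number of factors. The product is monodromy invariant, so it is a nonzero polynomial of degree at most $\nu(d+C)$. It is divisible by $y^{\nu d}$, and also by $(y-y_0)^d$, because $\Delta_d$ is a branch of one of the factors. This gives $d\le CN^2$ for all $d$, a contradiction.

\step{Step 2: $Q(z)=\Id-Az$} Suppose that the $i$-th row of $Q$ has degree $m\ge2$. At $q=u$, we have $s=[Q(u+O(z^{-1}))]_+$. So $s^i$ and $\hs^i$ are polynomials in $z$ of degree $m$, with the leading coefficient $(Q_mu)^i\ne0$. Then~\eqref{eq:kappa} expresses $k$ as a polynomial in $\kappa=\kappa_i$ of degree $2m-1\ge3$, with a nonzero linear term. This polynomial has a root $\kappa_*\in K\setminus\{0\}$.

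\medskip

The $i$-th row of $\Psi=e^{\phi/z}Q\Phi$ also has degree at most $m$ in $z$. For $p=z^d\Psi_0(v)^{-1}e_i$, formula~\eqref{eq:eigenvalues} becomes
$$
k\omega^i_p=\gamma^i_d\kappa^{2d+1}\left(1+\sum_{j=1}^m\frac{b_j\kappa^{2j}}{(2d+3)(2d+5)\cdots(2d+2j+1)}\right),
$$
with $b_j\in\mbC[[u]]$ independent of $d$. The equality $\det(k\omega^i_p\,\Id-kM_p(k))=0$ is a polynomial identity in $\kappa$. Substituting $\kappa=\kappa_*$, and hence $k=0$, we see that the expression in brackets vanishes at $\kappa_*$ for every $d$. But it is a rational function of $d$ with the value $1$ at infinity. This is a contradiction.

\step{Step 3: the matrices $\Psi_0^{\pm1}$ are polynomial in $y$} Now $\Psi=\Psi_0-Az$. Put $B:=A\Psi_0^{-1}$. From~\eqref{eq:dPsi} we get
\begin{gather}\label{eq:dPsi0}
\d_i\Psi_0=A\Pi_i-\pi_iA=[B,\pi_i]\Psi_0,\qquad\det\Psi_0=1.
\end{gather}
At $q=u$, Part 4 of Lemma~\ref{lemma:trivial} gives $\phi=v+yw$, where $w:=G/(24h^2)$. For $p=z^d\Psi_0(v)^{-1}e_i$, we have
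$$
\omega^l_p=\frac{x_l^d}{h^l(2d+1)!!}\left(\delta^l_i-\frac{B^l_i(v)\,x_l}{2d+3}\right),\qquad x_l:=\frac{G^ly}{4(h^l)^2}.
$$
For $l\ne i$, the polynomials $\omega^i_p-\omega^l_p$, $d\ge0$, have no common root $y\in K$. Indeed, the case $d=0$ excludes $y=0$. At any other common root we would have $2d+3-B^i_ix_i=\mathrm{const}\cdot(x_l/x_i)^d$ for all $d\ge0$, which is impossible. So some $K[y]$-linear combination $M^{(l)}$ of the matrices $M_p$ has polynomial eigenvalues $\mu^{(l)}_j$ with $\mu^{(l)}_i-\mu^{(l)}_l=1$. Hence
$$
\Pi_i(v+yw)=\prod_{l\ne i}\left(M^{(l)}-\mu^{(l)}_l\,\Id\right)
$$
is polynomial in $y$. By~\eqref{eq:dPsi0}, the same holds for $\Psi_0$, $\Psi_0^{-1}$, and $B$, evaluated at $v+yw$.

\step{Step 4: $A$ is nilpotent} Take a constant $q$ and perturb $q_0$ by $\xi e^{kx}+\eta e^{-kx}$. Let $b(\xi,\eta)$ be the part of $f$ that is bilinear in $\xi$ and $\eta$. It does not depend on $x$. The derivative $\frac{\d b}{\d q^i_1}\big|_{q=0}$ is the corresponding part of $P_{i,1}$, so it is polynomial in $k$.

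\medskip

The second derivative of $F^l_j$ in the directions $z^me^{kx}$ and $z^ne^{-kx}$ is given by integrals in which the first point has multiplicity zero. So it equals $\frac{\d W^l_{m,n}}{\d s^l_j}=\omega^l_j\frac{(\phi^l)^{m+n}}{m!\,n!}$. By~\eqref{eq:variation}, the first order perturbation satisfies $\sum_n\phi^n\delta s_n/n!=\Psi_0\xi$, and similarly for $\eta$. Thus,~\eqref{eq:fixed point} gives
$$
b=\sum_{j\ge0}(-A)^j\frac{\diag(v)^{j+1}}{(j+1)!}Ab+\sum_l(\Psi_0\xi)^l(\Psi_0\eta)^l\sum_{j\ge0}\omega^l_j(-A)^je_l.
$$
Differentiate with respect to $q^i_1$ at $q=0$. The derivative of $s$ is $z(\Id-Az)e_i$, and $v$ vanishes together with its derivative, so the first sum does not contribute. After that, substitute $\xi=\eta=\Psi_0^{-1}e_i|_{q=0}$, which is polynomial in $k$ by Step 3. The terms containing a derivative of $\Psi_0$ disappear by~\eqref{eq:dPsi0}, because $[B,\pi_l]$ has zero diagonal. By Part 2 of Lemma~\ref{lemma:trivial}, we are left with
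$$
\left(1-A^i_i\gamma^i_1k^2\right)\sum_{j\ge0}(2j+1)\gamma^i_jk^{2j}(-A)^je_i.
$$
This expression is a polynomial in $k$. So the sum is both entire and rational, and therefore terminates. Hence $A^je_i=0$ for large $j$ and every $i$.

\step{Step 5: conditions {\rm(a)} and {\rm(b)}} Let $E(\phi):=\sum_j(-A)^j\phi^j/j!$. This is a polynomial matrix, with the $i$-th column $e^{-\phi^iA}e_i$. Put $\tau:=\det E$. The coefficient of $z$ in~\eqref{eq:Birkhoff} gives $AE\Psi_0=EA$, i.e., $B=E^{-1}AE$.

\medskip

For a constant $q=u$, Parts 1 and 4 of Lemma~\ref{lemma:trivial} give $F_j=hv^{j+2}/(j+2)!$. So, by~\eqref{eq:fixed point}, we have $E(v)h=h-As_0+A^2f=\one$. The series $v=u+O(u^2)$ are formal coordinates. We can therefore regard $h=E^{-1}\one$ as a rational function of $\phi$, and $i\sim j$ if and only if $h^i=h^j$. From $\d_jE=-EB\pi_j$ we obtain
\begin{gather}\label{eq:derivatives}
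\d_j\log\tau=-B^j_j,\qquad\d_jh^l=B^l_jh^j,\qquad\d_jB=B\pi_jB-B^2\pi_j.
\end{gather}

\medskip

By Step 3, the polynomial $\tau(v+yw)$ in $y$ has a polynomial logarithmic derivative, so it is constant. Split the indices into the strongly connected components, ordered so that $A$ is block upper triangular. Then $E$ and $B$ are block upper triangular, and $\tau=\prod_S\tau_S$, where $\tau_S:=\det E_S$. The blocks $E_S$ and $B_S$ depend only on $\phi_S$ and satisfy~\eqref{eq:derivatives}. Each polynomial factor $\tau_S(v+yw)$ is independent of $y$, and hence
\begin{gather}\label{eq:key}
\sum_{j\in S}G^j\frac{\d_j\tau_S}{\sigma_j^2}=0,\qquad\sigma_j:=\tau_Sh^j.
\end{gather}

\begin{lemma}
Identity~\eqref{eq:key} implies conditions {\rm(a)} and {\rm(b)} for the block $S$.
\end{lemma}
\begin{proof}
We may assume that $A_S\ne0$. All indices below belong to $S$, and we write $\tau,E,B$ for $\tau_S,E_S,B_S$. We have $h_S=E^{-1}\theta$, where the vector $\theta$ depends only on the variables of the later blocks. By Cramer's rule, $\sigma_j$ is a nonzero polynomial in $\phi_S$ that does not contain $\phi^j$. We will use the following observation twice.
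\begin{itemize}
\item[$(*)$] If a rational vector function $c(\phi_S)$ satisfies $\d_jc=B\pi_jc$ for all $j\ne i$, and $c^i=0$, then $c=0$.
\end{itemize}
Indeed, let $c^l=0$, $A^l_j\ne0$, and $j\ne i$. Then $0=\d_jc^l=B^l_jc^j$, and $B^l_j(0)=A^l_j$, so $c^j=0$. Every index can be reached from $i$ in this way.

\medskip

We first show that $\d_i^2\tau=0$. Suppose that $\tau$ has degree $n\ge2$ in $\phi^i$. Let $T$ be the set of $l\ne i$ with $\d_i\sigma_l=0$. For $l\in T$, we have $\d_i\log(h^l/h^i)=0$, i.e., $B^l_i=B^i_ih^l/h^i$. Then, by~\eqref{eq:derivatives},
$$
\d_l\d_i\tau=\tau\,(B^i_iB^l_l-B^i_lB^l_i)=\d_i\tau\cdot\d_l\log(\sigma_i/\sigma_l),
$$
and the last factor is independent of $\phi^i$. The terms of~\eqref{eq:key} with $j\notin T\cup\{i\}$ are $O((\phi^i)^{n-2})$ as $\phi^i\to\infty$. So, applying $\d_i$ to~\eqref{eq:key}, we get
$$
\frac{G^i}{\sigma_i^2}\,\d_i^2\tau+\mu\,\d_i\tau=O\left((\phi^i)^{n-3}\right),
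$$
with $\mu$ independent of $\phi^i$. The coefficient of $(\phi^i)^{n-1}$ gives $\mu=0$, and then the coefficient of $(\phi^i)^{n-2}$ gives $G^i=0$. This is a contradiction.

\medskip

Since $\d_i^2\tau=\tau\,(B^2)^i_i$, observation $(*)$ applies to $c=B^2e_i=E^{-1}A_S^2e^{-\phi^iA_S}e_i$. We obtain $B^2=0$, which proves (a). In particular, $E=\Id-A_S\phi_S$, so $\tau$ and all the $\sigma_j$ have degree at most $1$ in each $\phi^i$.

\medskip

Consider a term of~\eqref{eq:key} as a function of $\phi^i$. If $\d_i\sigma_j=0$, it is a polynomial. Otherwise, it vanishes at infinity, and its only possible pole is the root of $\sigma_j$. So~\eqref{eq:key} splits into vanishing subsums according to the function $\d_i\log\sigma_j$. Doing this successively for all $i$, we obtain vanishing sums over the sets of indices $j$ with the same collection $(\d_i\log h^j)_{i\in S}$.

These sets are the intersections of $S$ with the classes. Indeed, let $j$ and $l$ belong to one set, and choose $i$ with $A^l_i\ne0$. The ratio $h^j/h^l$ is independent of $\phi_S$. It equals $B^j_i/B^l_i$, so it is also independent of the other variables, and hence equals~$1$.

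\medskip

Thus, for each such set $I$, we have $\sum_{j\in I}G^jB^j_j=0$. For $i,j\in I$, the equality $h^i=h^j$ gives $B^i_j=B^j_j$. So the vector $c=B\sum_{j\in I}G^je_j=E^{-1}A_S\sum_{j\in I}G^je_j$ has $c^i=0$ for $i\in I$. By $(*)$, it vanishes, which proves (b).
\end{proof}

\step{Step 6: condition {\rm(c)}} We restore $\eps$ and put $q=u$. First, we show that $f$ is polynomial in $\eps$. Add a point of multiplicity zero with the insertion $\psi R(\psi)\one$. The leg factor turns it into $\psi\one$. By the dilaton equation at the vertices, this multiplies the contribution of every tree of genus $g$ with $n$ inputs by $2g-1+n>0$. So $\sum_j(A^j\one)^\beta P_{\beta,j+1}$ is obtained from $f$ by multiplying each monomial by a positive integer. The sum is finite by Step 4. Hence $f$ and $s_0$ have components in~$\cA[\eps]$.

\medskip

By Step 5, equation~\eqref{eq:quadratic} holds for every block $S$. Take a constant vector $\xi$ in the image of $A_S$, extend it by zero, and apply $\d_\xi:=\xi^\beta\frac{\d}{\d u^\beta}$ to this equation. By (a), we have $\d_\xi h_S=0$. The series $F^l_j$ for the later blocks do not depend on $u_S$. Together with~\eqref{eq:cancellation}, this gives $\d_\xi Y=0$. Therefore, with $\cN$ as in~\eqref{eq:N},
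$$
\cN^{-1}\xi=\d_\xi(s_0)_S=\xi+\xi^\beta(AP_{\beta,0})_S.
$$
So $\cN^{-1}A_S$ has entries in $\cA[\eps]$, and the same is true for $\cN^{-1}=\Id+\cN^{-1}A_S\,\diag(s_0/h)_S$. Thus, $\det\cN=J_S(u,f)$ is a unit of $\cA[\eps]$, and so it depends on $u$ only.

\medskip

Finally, put $\eps=1$ and set to zero all the derivatives of $u$ except $u_{xx}$. Then $f$ becomes a power series in $u$ and $u_{xx}$ with the linear part $Gu_{xx}/24$. Hence $(u,u_{xx})\mapsto(u,f)$ is an invertible formal change of variables, and $J_S(u,\eta)$ does not depend on $\eta$.
\end{proof}

\medskip

\section{The order of the equations in the triangular case}

In this section, $\deg$ denotes the degree in $\eps^2$, i.e., the largest contributing genus.

\medskip

\begin{theorem}\label{theorem:bound}
Let $N\ge2$, $G\in\mbC^N$, and $R(z)=(\Id-Az)^{-1}$, where $A$ is strictly upper triangular. Then $\deg P^\alpha_{\beta,d}\le(d+2)2^{N-2}$. For every $N$ and $d$, this bound is attained.
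\end{theorem}
\begin{proof}
Put $n_i:=2^{N-1-i}$ for $i<N$, and keep the dot notation from the proof of Part 1 of Theorem~\ref{theorem:main}. We have $s^N=u^N$ and $\dot s^N=\delta^N_\beta z^d$. A term of positive genus contains a derivative of a field, so~\eqref{eq:dimension} gives $\deg F^N_j\le j+1$ and $\deg\dot F^N_j\le j+d$. We claim that, for $i<N$,
$$
\deg s^i_0\le n_i,\qquad\deg\dot s^i_0\le(d+1)n_i,\qquad\deg F^i_j\le(j+2)n_i,\qquad\deg\dot F^i_j\le(j+d+2)n_i.
$$
The last two inequalities follow from the first two and~\eqref{eq:dimension}. The first two follow by descending induction from $s^i_0=u^i+\sum_{j,l}(-1)^j(A^{j+1})^i_lF^l_j$ and its derivative. Indeed, only $l\ge i+j+1$ occur. So $n_i\ge2^{j+1}n_l\ge(j+2)n_l$ if $l<N$, and $n_i\ge2^j\ge j+1$ if $l=N$.

\medskip

In $P^\alpha_{\beta,d}=\sum_{j,l}(-1)^j(A^j)^\alpha_l\dot F^l_j$, only $l\ge j+1$ occur. The terms with $l<N$ have degree at most $(j+d+2)2^{-j}n_1\le(d+2)n_1$. Those with $l=N$ have degree at most $N-1+d\le(d+2)n_1$. This proves the bound.

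\medskip

For the sharpness, let $A^i_l=\delta^{i+1}_l$ and $G=e_N$. Evaluate at the point where $u^N_{xx}=24$, while $u$ and all the other derivatives vanish. There $F^i_j=(s_0^i)^{j+2}/(j+2)!$ for $i<N$, $F^N_0=\eps^2$, and $\deg F^N_j\le\frac{j+2}{2}$ by~\eqref{eq:dimension}. So, in $s^i_0=\sum_j(-1)^jF^{i+j+1}_j$, the terms with $j\ge1$ have degree less than $n_i$. By descending induction, $\deg s^i_0=n_i$. For $\beta=2$, we have $\dot s^l=0$ for $l\ge3$, $\dot s^2=z^d$, and $\dot s^1=\dot F^2_0-z^{d+1}$. Therefore,
$$
P^1_{2,d}=-\frac{(s^1_0)^{d+2}}{(d+2)!}+s^1_0\dot F^2_0-\dot F^2_1.
$$
Here $\deg\dot F^2_j$ is at most $(j+d+1)n_2$ if $N\ge3$, and at most $j+d$ if $N=2$. So the last two terms have degree less than $(d+2)n_1$, and $\deg P^1_{2,d}=(d+2)2^{N-2}$.
\end{proof}

\medskip

\end{document}
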